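\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathcal S}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bB}{\mathbf B}
\newcommand{\size}{\operatorname{size}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mb}{\medskip\noindent}

\title{A short proof of the local estimates for bilinear operators singular along a line.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Bernicot's local estimates for bilinear pseudodifferential operators of bilinear Hilbert transform type, in the whole range $r>2/3$. The off-diagonal decay comes from one algebraic identity, which reduces it to the global bound for multipliers. We prove that bound too, so no result of time-frequency analysis and no multilinear interpolation theorem is quoted.
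\end{abstract}

\tableofcontents

\section{Introduction}

By H\"older's inequality, the pointwise product maps $L^p(\R)\times L^q(\R)$ to $L^r(\R)$ when $1/r=1/p+1/q$. With the normalization $f(x)=\int e^{ix\alpha}\widehat f(\alpha)\,d\alpha$, the product is the case $\sigma=1$ of
$$ T_\sigma(f,g)(x):=\int_{\R^2}e^{ix(\alpha+\beta)}\sigma(x,\alpha,\beta)\widehat f(\alpha)\widehat g(\beta)\,d\alpha\, d\beta,\qquad f,g\in\s(\R). $$
One would like to know which other symbols behave in the same way. For the symbols of Coifman and Meyer \cite{CM}, the kernel decays rapidly away from the diagonal. This localizes the problem and reduces it to \emph{multipliers}, that is, to symbols independent of $x$.

The bilinear Hilbert transform, bounded by Lacey and Thiele \cite{LT1,LT2}, leads to symbols whose regularity is measured by the distance $d_\Delta=d_\Delta(\alpha,\beta)$ to a line
$$\Delta=\{(\alpha,\beta):\ \lambda_1\alpha+\lambda_2\beta=0\}.$$
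The line is called \emph{nondegenerate} if $\lambda_1\lambda_2(\lambda_1-\lambda_2)\neq0$. Gilbert and Nahmod \cite{GN} and Muscalu, Tao and Thiele \cite{MTT} bounded the multipliers of this type in the range
\begin{equation}\label{range}
1<p,q\leq\infty,\qquad 0<\frac1r=\frac1p+\frac1q<\frac32 .
\end{equation}
B\'enyi, Nahmod and Torres \cite{BNT} asked about symbols depending on $x$, for which no pointwise kernel bound is available. Bernicot \cite{B} answered their question by means of the local estimate below.

We write $\|\cdot\|_{p,E}$ for the norm of $L^p(E)$. We set $M_pf:=(M|f|^p)^{1/p}$, where $M$ is the uncentered Hardy--Littlewood operator, with the usual conventions when $p=\infty$. For an interval $I$ with center $x_I$, let
$$ \chi_I(x):=\Big(1+\frac{|x-x_I|}{|I|}\Big)^{-1},\qquad C_k(I):=\Big\{x:\ 2^k\leq1+\frac{d(x,I)}{|I|}<2^{k+1}\Big\}. $$

\begin{thm}\label{main}
Let $\Delta$ be nondegenerate, let $p,q,r$ satisfy \eqref{range} and let $\delta\geq1$. Suppose that an interval $I$ and a symbol $\sigma\in C^\infty(\R^3)$ satisfy
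\begin{equation}\label{symbol}
\big|\partial_x^a\partial_\alpha^b\partial_\beta^c\sigma\big|\lesssim|I|^{-a}\big(|I|^{-1}+d_\Delta\big)^{-b-c},\qquad 0\leq a\leq2,\quad b,c\geq0 .
\end{equation}
Then for $f,g\in\s(\R)$ and every integer $n\geq0$,
\begin{equation}\label{weighted}
\|T_\sigma(f,g)\|_{r,I}\lesssim\|f\chi_I^n\|_p\,\|g\chi_I^n\|_q .
\end{equation}
Consequently
\begin{equation}\label{local}
\frac{\|T_\sigma(f,g)\|_{r,I}}{|I|^{1/r}}\lesssim
\Bigg[\sum_{k\geq0}2^{-k\delta}\frac{\|f\|_{p,C_k(I)}}{|2^{k+1}I|^{1/p}}\Bigg]
\Bigg[\sum_{k\geq0}2^{-k\delta}\frac{\|g\|_{q,C_k(I)}}{|2^{k+1}I|^{1/q}}\Bigg],
\end{equation}
and the right side is $\lesssim\inf_IM_pf\,\inf_IM_qg\leq\|f\|_\infty\|g\|_\infty$. The constants depend only on $p,q,\Delta$, on $n$ or $\delta$, and on finitely many of the constants in \eqref{symbol}.
\end{thm}

Only \eqref{weighted} needs a proof. Indeed $\chi_I\leq2^{-k}$ on $C_k(I)$, so \eqref{weighted} with $n\geq\delta+1$ gives \eqref{local}. The maximal bound then follows from $C_k(I)\subset2^{k+2}I$.

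\begin{rem}\label{scale}
In \cite[Theorem 1.1]{B} the hypothesis is written without the factor $|I|^{-a}$. That hypothesis implies \eqref{symbol} with the same constants if $|I|\leq1$ or if $\sigma$ is a multiplier. In the remaining case it implies \eqref{symbol} with constants multiplied by $|I|^2$. Thus all the symbols and intervals of \cite{B} are covered. In that remaining case a constant independent of $|I|$, as printed in \cite{B}, is impossible: see Proposition \ref{counter}. The proof in \cite{B} treats $x$-dependent symbols for $|I|=1$, and is not affected.
\end{rem}

The off-diagonal decay can be read directly from \eqref{weighted}.

\begin{cor}
In the setting of Theorem \ref{main}, if $f$ vanishes outside $E$ and $g$ vanishes outside $F$, then
$$\|T_\sigma(f,g)\|_{r,I}\lesssim\Big(1+\frac{d(I,E)}{|I|}\Big)^{-\delta}\Big(1+\frac{d(I,F)}{|I|}\Big)^{-\delta}\|f\|_p\|g\|_q .$$
\end{cor}

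A sum over unit intervals gives the global theorem of \cite{B}.

\begin{thm}\label{global}
If $\Delta$ is nondegenerate and \eqref{symbol} holds with $|I|=1$, then $\|T_\sigma(f,g)\|_r\lesssim\|f\|_p\|g\|_q$ for all exponents satisfying \eqref{range}.
\end{thm}

In \cite{B} the decay is produced inside the time-frequency analysis. The functions are cut into coronas, the tiles are sorted by their position and scale relative to $I$, and a decaying restricted weak type bound is proved for each resulting family. The discretization, the size--energy inequality, the size estimate and the interpolation theory are quoted. The dependence on $x$ requires a further restricted weak type argument when $r<1$. Later localized estimates are also proved at the level of tiles. This is so in Bernicot and Shrivastava \cite{BS}, in Benea and Muscalu \cite{BM}, and in Culiuc, Di Plinio and Ou \cite{CDO}, who use the multi-frequency Calder\'on--Zygmund theory of \cite{DO}.

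Our main observation is that the decay needs no tiles. Multiplying an input by $x$ amounts to differentiating the symbol, and the symbol class is stable under differentiation. So the global multiplier theorem, applied to the derivatives of the symbol, already gives \eqref{weighted}. A Fourier series then handles the dependence on $x$, for all $r$ at once. For a reader who grants the theorem of \cite{GN,MTT}, the whole proof consists of Subsections \ref{sec:identity} and \ref{sec:x}.

We nevertheless prove the multiplier theorem in full, and that proof can be shortened as well. Cutting a function at one height counts the trees directly in terms of $L^p$ averages, and one choice of test function gives the range $r\leq1$. This removes exceptional sets, restricted weak type interpolation, outer measures and multi-frequency decompositions. Beyond elementary Fourier analysis, we use only the maximal theorem and the ordinary Calder\'on--Zygmund decomposition.

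\begin{rem}
The ingredients have the following origins. Commuting with $x$ is classical for linear operators (see \cite{Beals}), as is the Fourier expansion of a symbol in $x$ (see \cite{CM}). We have not found them used to derive Theorem \ref{main}. The discretization follows \cite{MTT}. Trees, their ordered selection and their almost orthogonality are due to Lacey and Thiele \cite{LT1,LT2}, and Lemma \ref{sizelemma} is the standard size estimate. Theorem \ref{model} is a version of the local estimates of \cite{BM,CDO}, where domination by maximal functions is also obtained. Tree counts with any exponent larger than $p'$ appear in \cite{DO}. The truncation by which we obtain such a count is the one in Marcinkiewicz's interpolation argument, and testing against a power of a maximal function is a familiar device of weighted theory.
\end{rem}

Section \ref{sec:mult} proves Theorem \ref{main} for multipliers. Section \ref{sec:general} treats general symbols and justifies Remark \ref{scale}. Section \ref{sec:global} proves Theorem \ref{global}, with weights.

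\section{Proof of Theorem \ref{main} for multipliers.}\label{sec:mult}

The change of variable $x\mapsto x_I+|I|x$ replaces $\sigma$ by $\sigma(x_I+|I|x,\alpha/|I|,\beta/|I|)$ and preserves the form of \eqref{symbol} and \eqref{weighted}. In proving Theorem \ref{main} we may therefore take $I=[-1/2,1/2]$.

\subsection{Reduction to a global estimate.}\label{sec:identity}

The local estimate follows from the next theorem, due to \cite{GN,MTT}, which we prove in Subsections \ref{sec:discrete} and \ref{sec:model}.

\begin{thm}\label{mult}
Let $m\in C^\infty(\R^2\setminus\Delta)$ satisfy $|\partial^\gamma m|\leq d_\Delta^{-|\gamma|}$ for $|\gamma|\leq14$. Under \eqref{range}, we have $\|T_m(f,g)\|_r\leq C(p,q,\Delta)\|f\|_p\|g\|_q$ for $f,g\in\s(\R)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} for a multiplier $\sigma=m$]
Let $W(x):=1+ix$. Since $\widehat{Wf}=\widehat f-(\widehat f\,)'$, an integration by parts in $\alpha$ gives
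$$T_m(Wf,g)=W\,T_m(f,g)+T_{\partial_\alpha m}(f,g).$$
The same holds for the second input, with $\partial_\beta$. Apply each identity $n$ times, starting from the Schwartz functions $f/W^n$ and $g/W^n$:
\begin{equation}\label{identity}
T_m(f,g)=\sum_{b,c=0}^n\binom nb\binom nc\,W^{2n-b-c}\;T_{\partial_\alpha^b\partial_\beta^cm}\Big(\frac f{W^n},\frac g{W^n}\Big).
\end{equation}
Theorem \ref{mult} applies to every term, because
$$|\partial^\gamma\partial_\alpha^b\partial_\beta^cm|\lesssim(1+d_\Delta)^{-|\gamma|-b-c}\leq d_\Delta^{-|\gamma|}.$$
As $|W|\leq2$ on $I$ and $|W|^{-1}\leq2\chi_I$ on $\R$, this proves \eqref{weighted}.
\end{proof}

\subsection{Reduction to a model sum.}\label{sec:discrete}

Put $(\kappa_1,\kappa_2,\kappa_3):=(\lambda_2,-\lambda_1,\lambda_1-\lambda_2)$ and
$$\ell_1:=\alpha/\kappa_1,\qquad\ell_2:=\beta/\kappa_2,\qquad\ell_3:=-(\alpha+\beta)/\kappa_3 .$$
These linear forms are distinct and agree on $\Delta$. Hence each $|\ell_j-\ell_k|$ with $j\neq k$ is a positive multiple of $d_\Delta$, and so is their minimum $D$.

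By a smooth dyadic partition of unity, cut $m$ into pieces supported in $\{10\leq tD\leq40\}$, $t\in2^\Z$. Cut each piece again by a smooth partition of unity on a square lattice of mesh $\varepsilon/t$. Off $\Delta$ we get $m=\sum_Qm_Q$, where a piece of scale $t$ satisfies $|\partial^\gamma m_Q|\lesssim t^{|\gamma|}$ for $|\gamma|\leq14$. Let $\xi_{Q,1},\xi_{Q,2},\xi_{Q,3}$ be the values of $\ell_1,\ell_2,\ell_3$ at one point of $\supp m_Q$. We fix $\varepsilon=\varepsilon(\Delta)$ so small that $|\ell_j-\xi_{Q,j}|\leq1/(2t)$ on this support.

\begin{df}
A \emph{tile} is a pair $s=(Q,I_s)$, where $I_s$ is a dyadic interval whose length is the scale of $Q$. We set $\xi_{s,j}:=\xi_{Q,j}$. Functions $\phi_{s,j}$ are \emph{packets of order $N$} if, uniformly in $s$,
$$|\phi_{s,j}|\lesssim\chi_{I_s}^N,\qquad\supp\widehat{\phi_{s,j}}\subset\big\{\kappa_j\xi:\ |\xi-\xi_{s,j}|\leq|I_s|^{-1}\big\}.$$
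Given packets and a set $\bS$ of tiles, we write
$$a_{s,j}(f):=\frac{\langle f,\phi_{s,j}\rangle}{|I_s|},\qquad\Lambda_\bS(f_1,f_2,f_3):=\sum_{s\in\bS}|I_s|\prod_{j=1}^3|a_{s,j}(f_j)| .$$
\end{df}

We need three facts. In the first, $R$ is a constant depending only on $\Delta$.
\begin{itemize}
\item[(F1)] For $j\neq k$ we have $10\leq|I_s|\,|\xi_{s,j}-\xi_{s,k}|\leq R-5$.
\item[(F2)] Given $J$ and $j$, only $O(1)$ tiles have $I_s=J$ and $\xi_{s,j}$ in a prescribed interval of length $1/|J|$. Indeed $\ell_j$ is injective on $\Delta$, so the corresponding pieces $m_Q$ lie in a set of diameter $O(1/|J|)$.
\item[(F3)] Let $P_J(x):=1+(x-x_J)^2/|J|^2$, so that $P_J\simeq\chi_J^{-2}$. For $I_s\subset J$, multiplication by $P_J$ turns packets of order $N$ into packets of order $N-2$. Indeed $P_J\lesssim\chi_{I_s}^{-2}$, and a polynomial factor does not enlarge the spectrum.
\end{itemize}

For $1\leq\rho<\infty$ and an interval $J$, let
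$$A_\rho(f,J):=\sup_{J'\supset J}\Big(\frac1{|J'|}\int_{J'}|f|^\rho\Big)^{1/\rho},$$
where $J'$ runs over all bounded intervals containing $J$. Then $M_\rho f\geq A_\rho(f,J)$ on $J$, and
\begin{equation}\label{averages}
\int|f|^\rho\chi_J^2\lesssim|J|\,A_\rho(f,J)^\rho,\qquad M_\rho f(x)\geq\chi_J(x)A_\rho(f,J)\quad(x\in\R).
\end{equation}
For the first inequality, sum over the intervals $2^kJ$. For the second, enlarge $J'$ until it contains $x$.

\begin{thm}\label{model}
Let $1<p_1,p_2,p_3\leq2$ with $\sum_j1/p_j<2$. Let $\bS$ be a finite nonempty set of tiles whose intervals lie in an interval $J_0$. For any packets of order $5$,
$$\Lambda_\bS(f_1,f_2,f_3)\lesssim|J_0|\prod_{j=1}^3\max_{s\in\bS}A_{p_j}(f_j,I_s).$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{mult} from Theorem \ref{model}]
Let $f_1=f$ and $f_2=g$, and let $f_3$ be bounded with compact support. We may assume that none of them is zero.

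\mb{\bf First step: discretization.}
For $Q$ of scale $t$, let $\Pi_j$ be the Fourier multiplier given by a real bump function equal to $1$ at $\kappa_j\xi$ for $|\xi-\xi_{Q,j}|\leq1/(2t)$, and to $0$ for $|\xi-\xi_{Q,j}|\geq1/t$. Replacing each $f_j$ by $\Pi_jf_j$ does not change $\int T_{m_Q}(f_1,f_2)f_3$. The kernel of $T_{m_Q}$ is bounded by a constant times
$$t^{-2}(1+|x-y|/t)^{-7}(1+|x-z|/t)^{-7}.$$
Splitting the integral in $x$ into dyadic intervals $J$ of length $t$, we get
$$\Big|\int T_{m_Q}(f_1,f_2)f_3\Big|\lesssim\sum_{|J|=t}|J|\prod_{j=1}^3\frac1{|J|}\int|\Pi_jf_j|\chi_J^7 .$$
The last integral equals $\langle f_j,\phi_{s,j}\rangle$, where $s=(Q,J)$ and
$$\phi_{s,j}:=\Pi_j\big(\chi_J^7\operatorname{sgn}\Pi_jf_j\big).$$
These are packets of order $7$ with uniform constants, and we keep them fixed from now on. The series $\sum_QT_{m_Q}(f_1,f_2)$ converges uniformly to $T_m(f_1,f_2)$, so
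\begin{equation}\label{discrete}
\Big|\int T_m(f_1,f_2)f_3\Big|\lesssim\sup_{\bS\text{ finite}}\Lambda_\bS(f_1,f_2,f_3).
\end{equation}

\mb{\bf Second step: the exponents.}
Let $(\theta_1,\theta_2,\theta_3):=(1/p,1/q,1-1/r)$. These numbers add up to $1$, each is less than $1$, and any two add up to less than $3/2$. Therefore $\sum_j\max(\theta_j,1/2)<2$, and we can choose $p_j$ as in Theorem \ref{model} with $1/p_j>\theta_j$. Put $H_j:=M_{p_j}f_j$ and $H:=H_1H_2$. By H\"older's inequality and the maximal theorem,
$$\|H\|_r\lesssim\|f\|_p\|g\|_q.$$
It remains to show that $\|T_m(f,g)\|_r\lesssim\|H\|_r$. To each tile of a finite set $\bS$ attach the integers $k_j$ defined by $2^{k_j}\leq A_{p_j}(f_j,I_s)<2^{k_j+1}$. Note that $H_j\geq2^{k_j}$ on $I_s$.

\mb{\bf The case $r>1$.}
Group the tiles according to $(k_1,k_2,k_3)$. The maximal intervals $I_s$ of a group are disjoint. Applying Theorem \ref{model} to the tiles of the group inside each of them, we obtain
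$$\Lambda_\bS\lesssim\sum_{k_1,k_2,k_3}2^{k_1+k_2+k_3}\Big|\bigcap_{j=1}^3\{H_j\geq2^{k_j}\}\Big|\lesssim\int HH_3\lesssim\|H\|_r\|f_3\|_{r'} .$$
We conclude by \eqref{discrete} and duality.

\mb{\bf The case $r\leq1$.}
Take $f_3:=\mathbf 1_{[-L,L]}H^{r-1}\,\overline{\operatorname{sgn}T_m(f,g)}$, which is bounded because $H$ is bounded below on compact sets. Group the tiles according to $(k_1,k_2)$ only, and let $J_0$ be a maximal interval of a group. By \eqref{averages} we have $H\geq2^{k_1+k_2}\chi_{J_0}^2$, and hence
$$|f_3|/P_{J_0}\lesssim2^{(k_1+k_2)(r-1)}.$$
Apply Theorem \ref{model} with third function $f_3/P_{J_0}$ and third packets $P_{J_0}\phi_{s,3}$. This is allowed by (F3) and leaves the coefficients unchanged. Summing over $J_0$ and over the groups,
$$\Lambda_\bS\lesssim\sum_{k_1,k_2}2^{(k_1+k_2)r}\big|\{H_1\geq2^{k_1}\}\cap\{H_2\geq2^{k_2}\}\big|\lesssim\int H^r .$$
Letting $L\to\infty$ in \eqref{discrete} gives $\int|T_m(f,g)|H^{r-1}\lesssim\int H^r$. We conclude with the pointwise inequality
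$$|T_m(f,g)|^r\leq H^r+|T_m(f,g)|H^{r-1},$$
which is seen by comparing $|T_m(f,g)|$ with $H$.
\end{proof}

\subsection{Proof of Theorem \ref{model}.}\label{sec:model}

\begin{df}
Let $\bS'\subset\bS$, let $J$ be a dyadic interval and let $\zeta\in\R$. The \emph{tree} of $\bS'$ with top $(J,\zeta)$ is
$$\bT:=\big\{s\in\bS':\ I_s\subset J,\ \ |I_s|\,|\xi_{s,k}-\zeta|\leq R\text{ for }k=1,2,3\big\}.$$
Its upper and lower \emph{$j$-branches} are $\bT_j^\pm:=\{s\in\bT:\ \pm|I_s|(\xi_{s,j}-\zeta)\geq5\}$. We set
$$\size_j(f,\bS'):=\sup_{J,\zeta,\pm}\Big(\frac1{|J|}\sum_{s\in\bT_j^\pm}|I_s|\,|a_{s,j}(f)|^2\Big)^{1/2}.$$
\end{df}

The size can only decrease when tiles are removed. By the upper bound in (F1), for $s\in\bS'$,
\begin{equation}\label{member}
I_s\subset J\ \text{ and }\ |I_s|\,|\xi_{s,j}-\zeta|\leq5\text{ for one }j\quad\Longrightarrow\quad s\in\bT .
\end{equation}
The top $(I_s,\xi_{s,j}-5/|I_s|)$ thus shows that $|a_{s,j}(f)|\leq\size_j(f,\bS')$. By the lower bound in (F1), each tile of $\bT$ lies in a $j$-branch for at least two indices $j$. Using Cauchy--Schwarz for these two and the supremum for the third, we get
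\begin{equation}\label{tree}
\Lambda_\bT(f_1,f_2,f_3)\leq6\,|J|\prod_{j=1}^3\size_j(f_j,\bS').
\end{equation}

Theorem \ref{model} follows from \eqref{tree} and two lemmas.

\begin{lem}\label{sizelemma}
There is a constant $C_*$ such that
$$\size_j(f,\bS)\leq C_*\max_{s\in\bS}A_1(f,I_s).$$
\end{lem}

\begin{lem}\label{selection}
Let $1<\rho\leq2$ and $\lambda>0$, and suppose that $A_\rho(f,I_s)\leq1$ for all $s\in\bS$. Let $\bS'\subset\bS$ satisfy $\size_j(f,\bS')\leq2\lambda$. Then one can remove from $\bS'$ trees whose top intervals have total length $\lesssim\lambda^{-\rho'}|J_0|$, so that the remaining set $\bS''$ satisfies $\size_j(f,\bS'')\leq\lambda$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{model}]
Normalize the three maxima to be $1$. We construct sets $\bS=\bS_0\supset\bS_1\supset\cdots$ such that
$$\size_j(f_j,\bS_n)\leq C_*2^{-n/p_j'},\qquad j=1,2,3.$$
For $n=0$ this is Lemma \ref{sizelemma}. To pass from $\bS_n$ to $\bS_{n+1}$, apply Lemma \ref{selection} once for each $j$. The trees removed have total top length $\lesssim2^n|J_0|$. A tile which is never removed has zero coefficients. So \eqref{tree} gives
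$$\Lambda_\bS\lesssim|J_0|\sum_{n\geq0}2^{n(1-1/p_1'-1/p_2'-1/p_3')}\lesssim|J_0|,$$
since $\sum_j1/p_j'=3-\sum_j1/p_j>1$.
\end{proof}

In the proofs of the lemmas the index $j$ is fixed, and we omit it. Let $\psi_s$ be packets of order $3$. For $|I_{s'}|\leq|I_s|$, their decay and their spectra give
\begin{equation}\label{pair}
|\langle\psi_s,\psi_{s'}\rangle|\lesssim\int_{I_{s'}}\chi_{I_s}^3,\qquad\langle\psi_s,\psi_{s'}\rangle=0\ \text{ if }\ |\xi_s-\xi_{s'}|>\frac2{|I_{s'}|}.
\end{equation}
Write $s\sim s'$ when $1/R\leq|I_s|/|I_{s'}|\leq R$. By \eqref{pair} and (F2), we have $\sum_{s':\,s'\sim s}|\langle\psi_s,\psi_{s'}\rangle|\lesssim|I_s|$. Hence, for any numbers $z_s$,
\begin{equation}\label{schur}
\sum_{s\sim s'}|z_s|\,|z_{s'}|\,|\langle\psi_s,\psi_{s'}\rangle|\lesssim\sum_s|I_s|\,|z_s|^2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{sizelemma}]
Normalize the maximum to be $1$, and fix a nonempty branch $\bB$ with top $(J,\zeta)$. By (F2), each interval is $I_s$ for $O(1)$ tiles of $\bB$. Put
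$$u:=e^{-i\kappa\zeta x}f/P_J,\qquad\psi_s:=e^{-i\kappa\zeta x}P_J\phi_s .$$
Then $\|u\|_1\lesssim|J|$ by \eqref{averages}, and we must show that
\begin{equation}\label{goal}
\sum_{s\in\bB}|I_s|^{-1}|\langle u,\psi_s\rangle|^2\lesssim|J| .
\end{equation}
We have $|\psi_s|\lesssim\chi_{I_s}^3$, and the spectrum of $\psi_s$ lies in $\{\eta:\ 4\leq|I_s||\eta/\kappa|\leq R+1\}$. So $\psi_s$ is reproduced by convolution with a Schwartz kernel at scale $|I_s|$, which gives $|\psi_s'|\lesssim|I_s|^{-1}\chi_{I_s}^3$. Also $\psi_s\perp\psi_{s'}$ unless $s\sim s'$.

Let $u=v+w$, $w=\sum_Kw_K$, be the Calder\'on--Zygmund decomposition at height $3$. Thus $|v|\leq6$ and $\|v\|_2^2+\sum_K\|w_K\|_1\lesssim|J|$. Each $w_K$ has integral zero and lives on a dyadic interval $K$ on which the mean of $|u|$ exceeds $3$. By \eqref{schur} and duality, \eqref{goal} holds for $v$.

The mean of $|f|$ on $3K$ exceeds $1$, so no $I_s$ is contained in $3K$. Consider the tiles of $\bB$ with $|I_s|=t$. If $t\leq|K|$, their intervals are disjoint from $3K$, and so $\sum_s|\psi_s|\lesssim(t/|K|)^2$ on $K$. If $t>|K|$, we use instead $\int w_K=0$ and $\sum_s\int_K|\psi_s'|\lesssim|K|/t$. Summing over $t\in2^\Z$ and over $K$,
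$$\sum_{s\in\bB}|\langle w,\psi_s\rangle|\lesssim\sum_K\|w_K\|_1\lesssim|J| .$$
Finally $|w|\leq|f|+6$, so $|\langle w,\psi_s\rangle|\lesssim|I_s|$ by \eqref{averages}. Hence \eqref{goal} holds for $w$ too.
\end{proof}

\begin{proof}[Proof of Lemma \ref{selection}]
Write $a_s:=a_s(f)$. Call a branch with top $(J,\zeta)$ \emph{heavy} if the sum of $|I_s||a_s|^2$ over it is at least $\lambda^2|J|$. We eliminate the heavy upper branches. The lower ones are eliminated afterwards in the same way, with the order of the frequencies reversed.

\mb{\bf First step: selection.}
While the remaining set has a heavy upper branch, choose one with the largest $\zeta$ and remove the whole tree with that top. A largest $\zeta$ exists, since only finitely many $J$ can occur and for each of them the admissible $\zeta$ form a compact set. We obtain finitely many disjoint branches $\bB_n$ with tops $(J_n,\zeta_n)$, where $\zeta_1\geq\zeta_2\geq\cdots$. Set
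$$\bB:=\bigcup_n\bB_n,\qquad X:=\sum_{s\in\bB}|I_s||a_s|^2,\qquad Y:=\sum_n|J_n|\leq\lambda^{-2}X .$$
We claim that for $s\in\bB_n$ and $s'\in\bB_{n'}$,
\begin{equation}\label{separation}
|I_{s'}|<\frac{|I_s|}R\ \text{ and }\ |\xi_s-\xi_{s'}|\leq\frac4{|I_{s'}|}\quad\Longrightarrow\quad I_{s'}\cap J_n=\emptyset .
\end{equation}
Indeed,
$$|\xi_{s'}-\zeta_n|\leq\frac4{|I_{s'}|}+\frac R{|I_s|}<\frac5{|I_{s'}|}\leq\xi_{s'}-\zeta_{n'} .$$
Thus $\zeta_n>\zeta_{n'}$, so $n<n'$ and $s'$ survived the $n$-th removal. By \eqref{member}, the interval $I_{s'}$ is not contained in the longer dyadic interval $J_n$. This proves the claim.

\mb{\bf Second step: orthogonality.}
Let $h:=\sum_{s\in\bB}a_s\phi_s$, so that $\langle f,h\rangle=X$. We show that
\begin{equation}\label{bessel}
\|P_{J_0}h\|_2^2\lesssim X .
\end{equation}
By (F3), the functions $\psi_s:=P_{J_0}\phi_s$ are packets of order $3$. Expand the square. The pairs $s\sim s'$ contribute $O(X)$ by \eqref{schur}. By symmetry and \eqref{pair}, it remains to consider $s\in\bB_n$ and $s'$ in
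$$\bB(s):=\big\{s'\in\bB:\ |I_{s'}|<|I_s|/R,\ \ |\xi_s-\xi_{s'}|\leq2/|I_{s'}|\big\}.$$
By \eqref{separation}, the intervals of these tiles lie outside $J_n$. They also have bounded overlap. Indeed, if $s',s''\in\bB(s)$ have intersecting intervals, then \eqref{separation} applied to this pair forces $s'\sim s''$, and (F2) allows only $O(1)$ tiles of $\bB(s)$ on each interval. Since all $|a_s|\leq2\lambda$, the remaining pairs contribute at most a constant times
$$\lambda^2\sum_n\sum_{s\in\bB_n}\int_{\R\setminus J_n}\chi_{I_s}^3\lesssim\lambda^2\sum_n\ \sum_{t\in2^\Z,\ t\leq|J_n|}t\,\sum_{k\geq1}k^{-2}\lesssim\lambda^2Y\leq X .$$
Here we sorted the intervals $I_s$ by their length $t$ and their distance $(k-1)t$ to $\R\setminus J_n$. This proves \eqref{bessel}.

\mb{\bf Third step: truncation.}
Define $L$ by $C_*L^{1-\rho}=\lambda/2$, and write $f=v+w$ with $w:=f\mathbf 1_{\{|f|>L\}}$. Then
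$$|w|\leq L^{1-\rho}|f|^\rho,\qquad|v|^2\leq L^{2-\rho}|f|^\rho .$$
Lemma \ref{sizelemma} gives $\size(w,\bS)\leq\lambda/2$. By Cauchy--Schwarz,
$$|\langle w,h\rangle|\leq(\lambda^2Y/4)^{1/2}X^{1/2}\leq X/2 .$$
Therefore, by \eqref{averages} and \eqref{bessel},
$$X/2\leq|\langle v,h\rangle|\leq\|v/P_{J_0}\|_2\,\|P_{J_0}h\|_2\lesssim\big(L^{2-\rho}|J_0|\big)^{1/2}X^{1/2}.$$
It follows that $Y\leq\lambda^{-2}X\lesssim\lambda^{-2}L^{2-\rho}|J_0|\simeq\lambda^{-\rho'}|J_0|$.
\end{proof}

\section{Symbols depending on the space variable.}\label{sec:general}

\subsection{Proof of Theorem \ref{main} in the general case.}\label{sec:x}

Recall that we may take $I=[-1/2,1/2]$. Choose $\vartheta\in C_c^\infty((-\pi,\pi))$ equal to $1$ on $I$, and set
$$m_\nu(\alpha,\beta):=\frac1{2\pi}\int e^{-i\nu x}(1-\partial_x^2)\big[\vartheta(x)\sigma(x,\alpha,\beta)\big]\,dx,\qquad\nu\in\Z .$$
The multipliers $m_\nu$ satisfy \eqref{symbol} uniformly in $\nu$, and the Fourier coefficients of $\vartheta\sigma$ in $x$ are $m_\nu/(1+\nu^2)$. So on $I$ we have the uniformly convergent expansion
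$$T_\sigma(f,g)(x)=\sum_{\nu\in\Z}\frac{e^{i\nu x}}{1+\nu^2}\,T_{m_\nu}(f,g)(x).$$
Let $\tau:=\min(r,1)$. Then $\|\cdot\|_{r,I}^\tau$ is subadditive and $\tau>1/2$. The case of multipliers gives
$$\|T_\sigma(f,g)\|_{r,I}^\tau\leq\sum_{\nu\in\Z}\frac{\|T_{m_\nu}(f,g)\|_{r,I}^\tau}{(1+\nu^2)^\tau}\lesssim\big(\|f\chi_I^n\|_p\|g\chi_I^n\|_q\big)^\tau .$$
This is \eqref{weighted}, and Theorem \ref{main} is proved. \qed

\subsection{The role of the factor $|I|^{-a}$.}

This subsection serves only to justify Remark \ref{scale}. We rescale the classical example of a symbol in $S^0_{1,1}$ whose operator is unbounded on $L^2$.

\begin{prop}\label{counter}
Fix $\Delta,p,q,r,\delta$ as in Theorem \ref{main}. The bounds
\begin{equation}\label{printed}
\big|\partial_x^a\partial_\alpha^b\partial_\beta^c\sigma\big|\lesssim\big(|I|^{-1}+d_\Delta\big)^{-b-c},\qquad a,b,c\geq0,
\end{equation}
do not imply \eqref{local} with a constant that stays bounded as $|I|\to\infty$.
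\end{prop}

\begin{proof}
By symmetry we may assume $p<\infty$. Let $L:=4^N$, $I:=[-L/2,L/2]$ and $\ell:=\alpha+\lambda_2\beta/\lambda_1$. Take $\psi\in C_c^\infty((1/2,2))$ equal to $1$ on $[3/4,5/4]$, and put
$$\sigma(x,\alpha,\beta):=\sum_{k=1}^Ne^{-i4^kx/L}\,\psi(4^{-k}L\ell).$$
The terms have disjoint supports. On the $k$-th support we have $d_\Delta\simeq4^k/L$, and $1/L\leq4^k/L\leq1$. So \eqref{printed} holds uniformly in $N$.

Choose $\varphi\in\s(\R)$ with $\varphi(0)\neq0$ and with spectrum so small that $|\ell|\leq1$ on $(\supp\widehat\varphi)^2$. Let
$$G(y):=\sum_{k=1}^Ne^{i4^ky},\qquad f(x):=(G\varphi)(x/L),\qquad g(x):=\varphi(x/L).$$
Then $T_\sigma(f,g)=Ng^2$, so the left side of \eqref{local} is a fixed positive multiple of $N$. The $2\pi$-periodic function $G$ is bounded by $N$ and has mean square $N$. Its $L^p$ means on intervals of length at least $1$ are therefore $O(N^{1-1/\max(p,2)})$. The right side of \eqref{local} obeys the same bound, which is $o(N)$.
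\end{proof}

\section{From local estimates to global continuities.}\label{sec:global}

Theorem \ref{global} is the case $\omega=1$ of the next statement, whose weights are those considered in \cite{B}.

\begin{thm}
Keep the assumptions of Theorem \ref{global}. Let $\omega>0$ be a weight such that $\omega(x)\lesssim(1+|x-y|)^\theta\omega(y)$ for some $\theta\geq0$ and all $x,y$. Then
$$\|\omega^{1/r}T_\sigma(f,g)\|_r\lesssim\|\omega^{1/p}f\|_p\,\|\omega^{1/q}g\|_q,\qquad f,g\in\s(\R).$$
\end{thm}

\begin{proof}
Let $I_k:=[k-1/2,k+1/2]$ for $k\in\Z$. We have $\omega\lesssim\omega(k)$ on $I_k$, and $\omega(k)\chi_{I_k}^\theta\lesssim\omega$ on $\R$. So \eqref{weighted} with $n\geq\theta+2$ gives
$$\|\omega^{1/r}T_\sigma(f,g)\|_{r,I_k}\lesssim\|\omega^{1/p}f\chi_{I_k}^2\|_p\,\|\omega^{1/q}g\chi_{I_k}^2\|_q .$$
Take the $\ell^r$ quasi-norm in $k$. H\"older's inequality for sequences and the bound $\sum_k\chi_{I_k}^2\lesssim1$ finish the proof.
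\end{proof}

\begin{thebibliography}{99}

\bibitem{Beals} R. Beals, Characterization of pseudodifferential operators and applications, \emph{Duke Math. J.} 44 (1977), 45--57.

\bibitem{BM} C. Benea and C. Muscalu, Sparse domination via the helicoidal method, arXiv:1707.05484.

\bibitem{BNT} \'A. B\'enyi, A. Nahmod and R. Torres, Sobolev space estimates and symbolic calculus for bilinear pseudodifferential operators, \emph{J. Geom. Anal.} 16 (2006), 431--453.

\bibitem{B} F. Bernicot, Local estimates and global continuities in Lebesgue spaces for bilinear operators, \emph{Anal. PDE} 1 (2008), 1--27. We refer to the version arXiv:0801.4088.

\bibitem{BS} F. Bernicot and S. Shrivastava, Boundedness of smooth bilinear square functions and applications to some bilinear pseudo-differential operators, arXiv:1010.1320.

\bibitem{CM} R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque 57 (1978).

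\bibitem{CDO} A. Culiuc, F. Di Plinio and Y. Ou, Domination of multilinear singular integrals by positive sparse forms, arXiv:1603.05317.

\bibitem{DO} F. Di Plinio and Y. Ou, A modulation invariant Carleson embedding theorem outside local $L^2$, arXiv:1510.06433.

\bibitem{GN} J. Gilbert and A. Nahmod, Bilinear operators with non-smooth symbol, I, \emph{J. Fourier Anal. Appl.} 7 (2001), 435--467.

\bibitem{LT1} M. Lacey and C. Thiele, $L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$, \emph{Ann. of Math.} 146 (1997), 693--724.

\bibitem{LT2} M. Lacey and C. Thiele, On Calder\'on's conjecture, \emph{Ann. of Math.} 149 (1999), 475--496.

\bibitem{MTT} C. Muscalu, T. Tao and C. Thiele, Multi-linear operators given by singular multipliers, \emph{J. Amer. Math. Soc.} 15 (2002), 469--496.

\end{thebibliography}

\end{document}
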